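\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{exmp}{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\tr}{tr}

\title[Completeness of stationary random exponentials]
{Completeness of stationary random exponentials on arbitrary spectra,
with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the exponentials whose frequencies form a stationary
ergodic random set of integers are complete in $L^2(S)$, for an arbitrary
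measurable subset $S$ of the circle. The only obstructions come from
periodic sets. In particular, a random set of density $p$ gives an almost
surely complete system for each $S$ with $|S|\le p$ if and only if it is
equidistributed in arithmetic progressions. We apply this to the
interpolation of stationary processes from random samples.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%      Section 1.    %%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:1}

Let $\T=\R/\Z$, and let $S\subset\T$ be a measurable set of Lebesgue measure
$|S|$. We put $e(x):=\exp(2\pi ix)$ and $e_n(\theta):=e(n\theta)$.
A set $\Lambda\subset\Z$ is called {\it complete for\/} $S$ if
$\{e_n:n\in\Lambda\}$ spans a dense subspace of $L^2(S)$. Equivalently, a
square summable sequence with spectrum in $S$ is determined by its values on
$\Lambda$. We are concerned with the following problem: if $\Lambda$ is a
stationary ergodic random set of density $p$, for which $S$ is it almost
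surely complete?

For an arc $S$, completeness is governed by density, as in the theorem of
Beurling and Malliavin \cite{BM}. For disconnected spectra, density is not
enough. The even integers are not complete for $I\cup(I+\frac12)$, however
short the arc $I$ may be. In the opposite direction, Landau \cite{La} found
small real perturbations of $\Z$ that are complete on sets of arbitrarily
large measure. The known positive results for general spectra use special
frequency sets. Olevskii and Ulanovskii \cite{OU} constructed universal
sampling sets, and Matei and Meyer \cite{MM} showed that simple quasicrystals
are sampling sets for all compact spectra of smaller measure. Recently
Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT} constructed sets of
prescribed density that are complete for all measurable spectra of smaller
measure.

Random frequencies were studied on intervals by Seip and Ulanovskii \cite{SU}
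and by Chistyakov and Lyubarskii \cite{CL}. For an arbitrary measurable $S$,
Lyons \cite[\S 7]{Ly} proved that the determinantal process on $\Z$ with symbol
$1_S$, which has the critical density $|S|$, is almost surely complete for
$S$. Ghosh \cite{Gh} proved the corresponding result for rigid determinantal
processes in the continuum, and pointed out how little is known at the critical
density. In these two results the law of the random set is built from the
space that it is to span.

There is a finite counterpart of the problem. By Chebotarev's theorem, all
minors of the Fourier matrix of prime order are nonzero; see Tao \cite{Ta}.
Osgood, Siripuram and Wu \cite{OSW} showed that, in prime power order, a set of
rows has all its maximal minors nonzero exactly when it is evenly distributed
modulo each divisor of the order. For general orders this condition is
necessary but not sufficient; see Alexeev, Cahill and Mixon \cite{ACM}.

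In this paper we solve the problem for every stationary ergodic
$\Lambda\subset\Z$ and every measurable $S$, the critical case included. We
give a formula for the size of the defect in terms of the densities of
$\Lambda$ in residue classes and the ranks of submatrices of finite Fourier
matrices. It shows that the condition
\begin{equation*}
\dens\bigl(\Lambda\cap(a+q\Z)\bigr)=p/q\quad\mbox{a.s.}
\qquad(q\ge 1,\ a\in\Z)
\tag{ED}
\end{equation*}
of {\it equidistribution\/} is necessary and sufficient for $\Lambda$ to be
almost surely complete for each $S$ with $|S|\le p$. No independence, mixing
or positive entropy is assumed.

The proof has two parts. First, von Neumann's alternating projection theorem
\cite{vN} gives an index formula for the intersection of two stationary
subspaces. This reduces the problem to certain extremal random sets, the
cyclic flats. Second, we show that cyclic flats are periodic, because two
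typical realizations that agree on one long interval agree everywhere. This
last scheme goes back to Szeg\H{o}'s theorem on power series with finitely
many distinct coefficients. It was used for finitely valued stationary
processes with a spectral gap by Borichev, Sodin and Weiss \cite{BSW}. Here
the random set is not assumed to have a spectral gap. We find one in the
product of two functions attached to two different realizations, and we use
an extrapolation estimate that tolerates a positive proportion of errors.

The results are stated in \S\ref{sec:2} and proved in
\S\S\ref{sec:3}--\ref{sec:5}. In \S\ref{sec:6} we apply them to the
interpolation of stationary processes. In \S\ref{sec:7} we treat random sets
with a periodic bias, for which the criterion reduces to finitely many
inequalities.

%%%%%%%%%%%%%%%%%%%%      Section 2.    %%%%%%%%%%%%%%%%%%
\section{Main Results}\label{sec:2}

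For $f\in\ell^2=\ell^2(\Z)$, we write $\hat f(\theta):=\sum_nf(n)e(-n\theta)$.
We put
\[
PW_S:=\{f\in\ell^2:\hat f=0\mbox{ a.e.\ on }S^c\},\qquad
N(\Lambda,S):=\{f\in PW_S:f=0\mbox{ on }\Lambda\}.
\]
Thus $\Lambda$ is complete for $S$ if and only if $N(\Lambda,S)=\{0\}$.
We write $\Pi_M$ for the orthogonal projection onto a closed subspace $M$ of
$\ell^2$, and $\delta_n$ for the standard basis vectors. The density of
$B\subset\Z$ is $\dens B:=\lim_{L\to\infty}\#(B\cap[-L,L])/(2L+1)$, when the
limit exists.

Let $T$ be an invertible measure preserving transformation of a probability
space $(\Omega,\mathcal F,P)$. A {\it stationary set\/} is a measurable map
$\omega\mapsto\Lambda_\omega\subset\Z$ with
$\Lambda_{T\omega}=\Lambda_\omega-1$. We put
$\rho(\Lambda):=P(0\in\Lambda)$. We call $\Lambda$ {\it ergodic\/} if $T$ is
ergodic. In that case $\dens\Lambda=\rho(\Lambda)$ a.s. The {\it defect\/} of
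$\Lambda$ on $S$ is
\[
d(\Lambda,S):=E\bigl[\Vert\Pi_{N(\Lambda,S)}\delta_0\Vert^2\bigr].
\]
This is the von Neumann dimension of $N(\Lambda,S)$. It is zero if and only if
$\Lambda$ is a.s.\ complete for $S$ (see \S\ref{sec:3}).

Let $R\subset\Z$ be a periodic set with period $q$; we allow $R=\emptyset$ and
$R=\Z$. For $0\le\theta<1/q$, let $A_R(\theta)$ be the submatrix of the
Fourier matrix $[e(aj/q)]_{a,j=0}^{q-1}$ formed by the rows $a\in R$ and the
columns $j$ with $\theta+j/q\in S$. We define
\begin{equation}
\nu(R,S):=\int_0^{1/q}\dim\ker A_R(\theta)\,d\theta .
\label{eq:nu}
\end{equation}
This does not depend on the choice of the period (Proposition \ref{prop:nu}).
For example, $\nu(\emptyset,S)=|S|$ and $\nu(\Z,S)=0$. By the ergodic theorem
for $T^q$, the density of $\Lambda\setminus R$ exists a.s.

Our first result computes the defect.

\begin{thm}\label{thm:formula}
Let $\Lambda$ be an ergodic stationary set, and let $S\subset\T$ be
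measurable. Then, almost surely,
\begin{equation}
d(\Lambda,S)=\sup_R\,\bigl\{\nu(R,S)-\dens(\Lambda\setminus R)\bigr\},
\label{eq:formula}
\end{equation}
where $R$ runs over the periodic subsets of $\Z$. If $S$ is a finite union of
arcs, then the supremum is attained.
\end{thm}

The event that $\Lambda$ is complete for $S$ is invariant, so it has
probability $0$ or $1$. Theorem \ref{thm:formula} decides which.

\begin{cor}\label{cor:criterion}
An ergodic stationary set $\Lambda$ is a.s.\ complete for $S$ if and only if,
a.s., $\dens(\Lambda\setminus R)\ge\nu(R,S)$ for every periodic set $R$.
\end{cor}

The choice $R=\emptyset$ gives the expected condition
$\rho(\Lambda)\ge|S|$. The next theorem identifies the sets for which it is
the only one.

\begin{thm}\label{thm:equiv}
For an ergodic stationary set $\Lambda$ with $\rho(\Lambda)=p$, the following
conditions are equivalent:
\begin{enumerate}
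\item $\Lambda$ satisfies {\rm (ED)};
\item $d(\Lambda,S)=\max(|S|-p,0)$ for every measurable $S$;
\item for every measurable $S$ with $|S|\le p$, the set $\Lambda$ is a.s.\
complete for $S$;
\item for every finite union of arcs $S$ with $|S|<p$, the set $\Lambda$ is
a.s.\ complete for $S$.
\end{enumerate}
\end{thm}

\medskip
\noindent{\it Remarks.}\quad
1.\ By the ergodic theorem, (ED) holds if and only if the spectral measure of
the process $1_\Lambda(n)-p$ has no atom at a rational point. It holds
whenever all powers of $T$ are ergodic. This covers all weakly mixing sets,
including the determinantal processes of \cite[\S 7]{Ly}, with no relation
required between the symbol and $S$. It also covers zero entropy examples
such as $\{n:x+n\alpha\in W\}$, with $\alpha$ irrational, $W$ measurable and
$x$ uniformly distributed.

\noindent 2.\ Applying Theorem \ref{thm:equiv} to $\Lambda^c$, we get an
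analogue on $\Z$ of the uncertainty principle of \cite{Ta}. Under (ED), a
nonzero $f\in\ell^2$ with support in $\Lambda$ and spectrum in $S$ exists
a.s.\ if $p+|S|>1$, and a.s.\ does not exist if $p+|S|\le1$.

\noindent 3.\ The exceptional null set in (3) may depend on $S$, so our
theorem does not contain that of \cite{BFLT}. One null set does serve for all
compact $S$ with $|S|<p$, since each of these lies in a finite union of
rational arcs of measure less than $p$.

\noindent 4.\ We leave open the corresponding problem on $\Z^m$, $m\ge2$.
Proposition \ref{prop:gap} below has no direct analogue there, since a
function supported on a line can have a spectral gap.

\medskip

We turn to the structural result behind these theorems. For a subspace $M$ of
$\ell^2$, let
\[
Z(M):=\{n\in\Z:f(n)=0\mbox{ for all }f\in M\}
\]
be its common zero set. We call a stationary set $F$ a {\it cyclic flat\/} for
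$S$ if
\begin{equation*}
Z\bigl(N(F,S)\bigr)=F,\qquad Z\bigl(N(F^c,S^c)\bigr)=F^c\qquad\mbox{a.s.}
\tag{CF}
\end{equation*}
The name is taken from matroid theory, where cyclic flats are known to
determine the rank function; see \cite{BdM}.

\begin{thm}\label{thm:periodic}
Let $T$ be ergodic, and let $S$ be a finite union of arcs. Then every cyclic
flat for $S$ is a.s.\ a translate of a fixed periodic set.
\end{thm}

%%%%%%%%%%%%%%%%%%%%      Section 3.    %%%%%%%%%%%%%%%%%%
\section{Dimensions of intersections}\label{sec:3}

In this section $T$ need not be ergodic. We first establish the properties of
von Neumann dimension that we need. They are standard (cf.\ \cite{Lu}), but
the proofs are short.

Let $(\sigma f)(n):=f(n+1)$. We consider uniformly bounded families
$X=(X_\omega)$ of operators on $\ell^2$, with measurable matrix entries
$X_\omega(m,n)$, such that $X_{T\omega}=\sigma X_\omega\sigma^{-1}$. For such a
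family we put $\tr X:=E[X(0,0)]$. By stationarity,
\[
\tr(XY)=\sum_nE[X(0,n)Y(n,0)]=\sum_nE[X(-n,0)Y(0,-n)]=\tr(YX),
\]
and the sums converge absolutely by the Schwarz inequality.

A random closed subspace $M$ is {\it stationary\/} if $\Pi_M$ is such a
family, and then we put $\Dim M:=\tr\Pi_M$. For example, $\ell^2(\Lambda)$ and
$PW_S$ are stationary, of dimensions $\rho(\Lambda)$ and $|S|$. If $M$ is
stationary, then $Z(M)=\{n:\Pi_M(n,n)=0\}$ is a stationary set.

The alternating projection theorem \cite{vN} states that, for closed subspaces
$M$ and $M'$,
\begin{equation}
(\Pi_M\Pi_{M'}\Pi_M)^k\to\Pi_{M\cap M'}\quad\mbox{strongly}\qquad(k\to\infty).
\label{eq:vN}
\end{equation}
In particular, the intersection of two stationary subspaces is stationary.

\begin{prop}\label{prop:dim}
Let $M$ and $M'$ be stationary subspaces.
\begin{enumerate}
\item If $M\subset M'$, then $\Dim M\le\Dim M'$, with equality only if $M=M'$
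a.s.
\item $\Dim(M\cap M')-\Dim(M^\bot\cap M'^\bot)=\Dim M+\Dim M'-1$.
\item $\Dim(M\cap M')\le\tr(\Pi_M\Pi_{M'})$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)\ The difference $\Pi_{M'}-\Pi_M$ is a projection. If its trace is zero,
then by stationarity all its diagonal entries vanish a.s., so it is zero a.s.

\noindent(2)\ Put $X:=\Pi_M$ and $Y:=I-\Pi_{M'}$. For $k\ge1$,
\[
(X-XYX)^k=X+\sum_{j=1}^k\binom kj(-1)^j(XYX)^j,
\]
and the same holds with $X$ and $Y$ interchanged. Since
$\tr\,(XYX)^j=\tr\,(YXY)^j$, we get
\[
\tr\,(X-XYX)^k-\tr\,(Y-YXY)^k=\tr X-\tr Y=\Dim M+\Dim M'-1 .
\]
By (\ref{eq:vN}), the two powers on the left tend to the projections onto
$M\cap M'$ and $M'^\bot\cap M^\bot$. The assertion follows by dominated
convergence.

\noindent(3)\ We have $\Pi_{M\cap M'}\le\Pi_M\Pi_{M'}\Pi_M$.
\end{proof}

Now $N(\Lambda,S)=\ell^2(\Lambda^c)\cap PW_S$, and
$d(\Lambda,S)=\Dim N(\Lambda,S)$. Clearly $d(\Lambda,S)$ decreases with
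$\Lambda$ and increases with $S$.

\begin{prop}\label{prop:defect}
For stationary sets $\Lambda,\Lambda'$ and measurable sets $S,S'$, we have
\begin{gather}
d(\Lambda,S)=|S|-\rho(\Lambda)+d(\Lambda^c,S^c),
\label{eq:index}\\
d(\Lambda,S)\le(1-\rho(\Lambda))\,|S|,
\label{eq:trace}\\
d(\Lambda,S)\ge d(\Lambda',S)-\rho(\Lambda\setminus\Lambda'),
\label{eq:lipL}\\
|d(\Lambda,S)-d(\Lambda,S')|\le|S\triangle S'| .
\label{eq:lipS}
\end{gather}
\end{prop}

\begin{proof}
The first two assertions are Proposition \ref{prop:dim}(2) and (3) for
$M=\ell^2(\Lambda^c)$ and $M'=PW_S$. The last term of (\ref{eq:index})
increases with $\Lambda$. Hence enlarging a stationary set lowers the defect
by at most the added density, and so
\[
d(\Lambda,S)\ge d(\Lambda\cup\Lambda',S)
\ge d(\Lambda',S)-\rho(\Lambda\setminus\Lambda').
\]
The same term decreases with $S$. Hence enlarging $S$ raises the defect by at
most the added measure. Comparing $S$ and $S'$ with $S\cup S'$, we get
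(\ref{eq:lipS}).
\end{proof}

The next proposition says that equality in (\ref{eq:lipL}) is attained at a
cyclic flat.

\begin{prop}\label{prop:flat}
For every stationary set $\Lambda$ and every measurable $S$, there is a cyclic
flat $F$ for $S$, defined on the same probability space, such that
\begin{equation}
d(\Lambda,S)=d(F,S)-\rho(\Lambda\setminus F).
\label{eq:flat}
\end{equation}
\end{prop}

\begin{proof}
For a stationary set $C$, let $C^\circ$ be the complement of $Z(N(C^c,S^c))$.
Then $C^\circ\subset C$ and $N((C^\circ)^c,S^c)=N(C^c,S^c)$. Hence
$(C^\circ)^\circ=C^\circ$, and (\ref{eq:index}) gives
\begin{equation}
d(C^\circ,S)=d(C,S)+\rho(C\setminus C^\circ).
\label{eq:core}
\end{equation}
Also, $C\subset C'$ implies $C^\circ\subset(C')^\circ$.

Put $B:=\Lambda^\circ$ and $F:=Z(N(B,S))$. Then $B\subset F$ and
$N(F,S)=N(B,S)$, so the first condition in (CF) holds. Since
$B=B^\circ\subset F^\circ$, we have $d(F^\circ,S)\le d(B,S)=d(F,S)$. By
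(\ref{eq:core}) with $C=F$, it follows that $F^\circ=F$ a.s. This is the
second condition in (CF).

Finally, (\ref{eq:core}) with $C=\Lambda$ yields
\[
d(\Lambda,S)=d(F,S)-\rho(\Lambda\setminus B)\le d(F,S)-\rho(\Lambda\setminus F),
\]
and the reverse inequality is (\ref{eq:lipL}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%      Section 4.    %%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:periodic}}\label{sec:4}

Let $T$ be ergodic, let $S$ be a finite union of arcs, and let $F$ be a cyclic
flat for $S$. If $|S|=0$, then (CF) gives $F=\Z$, and if $|S|=1$, it gives
$F=\emptyset$. So we may assume that $0<|S|<1$. We may also assume that
$\rho(F)<1$, so that $F^c\ne\emptyset$ a.s.

Up to a null set, $S$ is the image of compact intervals
$I_1,\dots,I_r\subset\R$ whose images in $\T$ are disjoint. For small
$\eta\ge0$, let $I_j^\eta$ be $I_j$ shortened by $\eta$ at both ends, and let
$S_\eta\subset\T$ be the image of the union of the $I_j^\eta$.

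We first show that the spectrum can be moved away from $S^c$ without changing
the zero set.

\begin{prop}\label{prop:shrink}
There exists $\eta>0$ such that $Z(N(F,S_\eta))=F$ a.s.
\end{prop}

\begin{proof}
To $f\in PW_S$ we attach the $\C^r$-valued entire function
\[
G_f(z):=\Bigl(\int_{I_j}\hat f(\theta)e(z\theta)\,d\theta\Bigr)_{j=1}^r .
\]
For $n\in\Z$, the sum of the coordinates of $G_f(n)$ is $f(n)$. For
$\eta\ge0$, put
\[
V_\eta(\omega,z):=\{G_f(z):f\in N(F_\omega,S_\eta)\}\subset\C^r,\qquad
m_\eta(\omega):=\max_{z\in\C}\dim V_\eta(\omega,z).
\]
We claim that
\begin{equation}
\dim V_\eta(\omega,k)=m_\eta(\omega)\qquad(k\in\Z\setminus F_\omega).
\label{eq:rank}
\end{equation}

Fix such a $k$, and let $\mathcal G:=\{G_f:f\in N(F_\omega,S_\eta)\}$. Suppose
that $G=G_f\in\mathcal G$ and $G(k)=0$. For each $j$, the function
$\hat f(\theta)e(k\theta)$ then has a primitive on $I_j^\eta$ that vanishes at
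both ends. Integrating by parts, we get $G(z)/(z-k)=G_g(z)$ for some
$g\in PW_{S_\eta}$. Since $g(n)=f(n)/(n-k)$ for $n\ne k$, and $k\notin F_\omega$,
the sequence $g$ vanishes on $F_\omega$. Thus $G(z)/(z-k)$ belongs to
$\mathcal G$.

Choose $G_1,\dots,G_m\in\mathcal G$ whose values at $k$ form a basis of
$V_\eta(\omega,k)$. By repeated division, every $G\in\mathcal G$ can be
written, for each $l\ge1$, as
\[
G(z)=\sum_{i=1}^mP_i(z)G_i(z)+(z-k)^l\tilde G(z),
\]
with polynomials $P_i$ and $\tilde G\in\mathcal G$. Hence the entire function
$G\wedge G_1\wedge\dots\wedge G_m$ vanishes to infinite order at $k$, and so
identically. It follows that $\dim V_\eta(\omega,z)\le m$ on the dense set
where $G_1\wedge\dots\wedge G_m\ne0$. Since linear independence is an open
condition, this holds for all $z$. This proves (\ref{eq:rank}).

The space $V_\eta(\omega,k)$ is spanned by the values at $k$ of the functions
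$G_f$ with $f=\Pi_{N(F_\omega,S_\eta)}\delta_n$, $n\in\Z$. So $m_\eta$ is
measurable by (\ref{eq:rank}). It is invariant because
$G_{\sigma f}(z)=G_f(z+1)$. Hence it is a.s.\ constant.

Let $\eta\downarrow0$ along a sequence. By (\ref{eq:lipS}),
$d(F,S_\eta)\to d(F,S)$. So, by Proposition \ref{prop:dim}(1), the increasing
union of the spaces $N(F,S_\eta)$ is a.s.\ dense in $N(F,S)$. The map
$f\mapsto G_f(k)$ is continuous and has finite rank, so
$V_\eta(\omega,k)=V_0(\omega,k)$ for all sufficiently small $\eta$ in the
sequence. Therefore the constants $m_\eta$ and $m_0$ are equal for some
$\eta>0$.

For this $\eta$, (\ref{eq:rank}) shows that a.s.\
$V_\eta(\omega,k)=V_0(\omega,k)$ for all $k\notin F_\omega$. By (CF), the
latter space contains a vector whose coordinates have nonzero sum. Hence
$k\notin Z(N(F_\omega,S_\eta))$.
\end{proof}

Next comes the extrapolation estimate. It is essential that it reaches to
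within $\eps L/8$ of the ends of the interval, a distance smaller than the
permitted number $\eps L$ of exceptional points. This is made possible by the
square root in the classical function $\cos(a\sqrt{x^2-L^2})$.

\begin{prop}\label{prop:gap}
For every $\gamma\in(0,1/2)$, there exist $\eps\in(0,1)$ and $c>0$ with the
following property. Let $u\in\ell^1(\Z)$ and $L\ge1$, and assume that
\[
\hat u(\theta)=0\quad(|\theta|\le\gamma),\qquad
\#\{n\in[-L,L]:u(n)\ne0\}\le\eps L .
\]
Then
\[
|u(k)|\le2\exp(-cL)\,\Vert u\Vert_1\qquad(|k|\le(1-\eps/8)L).
\]
\end{prop}

\begin{proof}
Put $a:=\pi\gamma/2$, and choose $\eps\in(0,\gamma)$ so small that
\[
c:=a\sqrt{\eps/8}-\eps\log(12/\eps)>0 .
\]
Fix $k$ with $|k|\le(1-\eps/8)L$. Let
$J:=\{j\in[-L,L]:j\ne k,\ u(j)\ne0\}$, and put
\[
\phi(x):=\cos\bigl(a\sqrt{x^2-L^2}\,\bigr)\prod_{j\in J}\sin\frac{\pi(x-j)}{4L}.
\]
This is an entire function of exponential type at most
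$a+\pi\eps/4\le\pi\gamma$. It is bounded on $\R$, it vanishes on $J$, and
$|\phi(x)|\le1$ for real $x$ with $|x|\ge L$.

For $0<\delta<\gamma/2$, the function
$\phi_\delta(x):=\phi(x)\{\sin(\pi\delta x)/(\pi\delta x)\}^2$ belongs to
$L^2(\R)$ and has type at most $2\pi\gamma$. By the Paley--Wiener theorem,
$\phi_\delta(x)=\int_{-\gamma}^\gamma\psi(\theta)e(-x\theta)\,d\theta$ with
$\psi\in L^2$. Hence $\sum_nu(n)\phi_\delta(n)=\int\psi\hat u=0$. Letting
$\delta\to0$, we get $\sum_nu(n)\phi(n)=0$, whence
\begin{equation}
|u(k)\phi(k)|\le\sum_{|n|>L}|u(n)|\le\Vert u\Vert_1 .
\label{eq:test}
\end{equation}

It remains to bound $|\phi(k)|$ from below. Since $L^2-k^2\ge\eps L^2/8$, the
first factor of $\phi(k)$ is
\[
\cosh\bigl(a\sqrt{L^2-k^2}\,\bigr)\ge\tfrac12\exp\bigl(aL\sqrt{\eps/8}\,\bigr).
\]
Let $m:=\#J\le\eps L$. The $i$th smallest of the distances $|k-j|$, $j\in J$,
is at least $i/2$. Also, $|\sin(\pi t/4L)|\ge|t|/2L$ for $|t|\le2L$. Therefore
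\[
\prod_{j\in J}\Bigl|\sin\frac{\pi(k-j)}{4L}\Bigr|
\ge\frac{m!}{(4L)^m}\ge\Bigl(\frac m{12L}\Bigr)^m
\ge\exp\{-\eps L\log(12/\eps)\},
\]
because $x\log(12/x)$ increases on $[0,1]$. Thus
$|\phi(k)|\ge\frac12\exp(cL)$, and (\ref{eq:test}) gives the assertion.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:periodic}.}\
Take $\eta\in(0,1/2)$ from Proposition \ref{prop:shrink}, and take $\eps$ and
$c$ from Proposition \ref{prop:gap} with $\gamma=\eta$. Define
\[
w_\omega(k):=
\begin{cases}
\Vert\Pi_{N(F_\omega,S_\eta)}\delta_k\Vert&(k\notin F_\omega),\\
\Vert\Pi_{N(F_\omega^c,S^c)}\delta_k\Vert&(k\in F_\omega).
\end{cases}
\]
This is a stationary sequence. By Proposition \ref{prop:shrink} and (CF), it
is a.s.\ strictly positive. Choose $\kappa>0$ with $P(w(0)<\kappa)<\eps/20$.

By the ergodic theorem, there are an integer $L_0$ and an event $\Omega_0$ of
positive probability, on which $w_\omega$ is strictly positive, such that
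\begin{equation}
\#\{k\in[-L,L]:w_\omega(k)<\kappa\}\le\eps L/8
\qquad(\omega\in\Omega_0,\ L\ge L_0).
\label{eq:good}
\end{equation}
Increasing $L_0$, we may assume that
\[
\eps L_0\ge8,\qquad2\exp(-cL_0)<\kappa^2 .
\]
Passing to a subset of $\Omega_0$ of positive probability, we may also assume
that $F_\omega\cap[-L_0,L_0]$ is the same for all $\omega\in\Omega_0$. We show
that $F_\omega$ itself is then the same for all $\omega\in\Omega_0$.

Let $\omega,\omega'\in\Omega_0$, and put
\[
D:=F_{\omega'}\setminus F_\omega,\qquad D(L):=\#(D\cap[-L,L]).
\]
Let $k\in D$. Normalizing the projections of $\delta_k$, we get unit vectors
$f\in N(F_\omega,S_\eta)$ and $h\in N(F_{\omega'}^c,S^c)$ with
$f(k)=w_\omega(k)$ and $h(k)=w_{\omega'}(k)$. The product $u:=f\bar h$ is
supported in $D$ and satisfies $\Vert u\Vert_1\le1$. Moreover,
\[
\hat u(\theta)=\int_\T\hat f(t+\theta)\,\overline{\hat h(t)}\,dt=0
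\qquad(|\theta|\le\eta),
\]
since $S_\eta-\theta\subset S$ and $\hat h$ vanishes on $S$. Hence Proposition
\ref{prop:gap} shows that, whenever $D(L)\le\eps L$,
\begin{equation}
w_\omega(k)\,w_{\omega'}(k)\le2\exp(-cL)
\qquad(k\in D,\ |k|\le(1-\eps/8)L).
\label{eq:small}
\end{equation}

We prove by induction that $D(L)\le\eps L$ for all integers $L\ge L_0$. To
begin with, $D(L_0)=0$. Suppose that $D(L)\le\eps L$. By (\ref{eq:small}),
every $k\in D$ with $|k|\le(1-\eps/8)L$ satisfies $w_\omega(k)<\kappa$ or
$w_{\omega'}(k)<\kappa$. By (\ref{eq:good}), there are at most $\eps L/4$ such
points. There are at most $\eps L/4+4$ integers $k$ with
$(1-\eps/8)L<|k|\le L+1$. Therefore
\[
D(L+1)\le\eps L/2+4\le\eps L\le\eps(L+1),
\]
which completes the induction.

We may now let $L\to\infty$ in (\ref{eq:small}) with $k\in D$ fixed. This
contradicts the positivity of $w_\omega$ and $w_{\omega'}$, so $D=\emptyset$.
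Interchanging $\omega$ and $\omega'$, we get $F_\omega=F_{\omega'}$.

Thus $P(F=R)>0$ for some set $R\subset\Z$. By stationarity, all translates of
$R$ have this same probability. So there are only finitely many of them, that
is, $R$ is periodic. The event that $F$ is a translate of $R$ is invariant,
and hence has probability one. \qed

%%%%%%%%%%%%%%%%%%%%      Section 5.    %%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{thm:formula} and \ref{thm:equiv}}\label{sec:5}

We begin by computing the defect of a periodic set.

\begin{prop}\label{prop:nu}
Let $R$ have period $q$, and let $F$ be a stationary set that is a.s.\ a
translate of $R$. Then $d(F,S)=\nu(R,S)$ for every measurable $S$.
\end{prop}

\begin{proof}
The sequence $\Vert\Pi_{N(R,S)}\delta_n\Vert^2$ has period $q$, and translating
$R$ only translates this sequence. So, by stationarity,
\begin{equation}
d(F,S)=\frac1q\sum_{n=0}^{q-1}\Vert\Pi_{N(R,S)}\delta_n\Vert^2 .
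\label{eq:mean}
\end{equation}
The map $f\mapsto(\hat f(\theta+j/q))_{j=0}^{q-1}$ is unitary from $\ell^2$
onto $L^2([0,1/q);\C^q)$, and
\[
f(a+ql)=\int_0^{1/q}e(ql\theta)\,e(a\theta)
\sum_{j=0}^{q-1}e(aj/q)\hat f(\theta+j/q)\,d\theta\qquad(a,l\in\Z).
\]
Hence $N(R,S)$ corresponds to the functions whose value at almost every
$\theta$ lies in $\ker A_R(\theta)$, regarded as a subspace of $\C^q$. At each
$\theta$, the vectors $q^{-1/2}\delta_n$, $0\le n<q$, correspond to an
orthonormal basis of $\C^q$. So the right-hand side of (\ref{eq:mean}) is the
integral of the trace of the projection onto $\ker A_R(\theta)$, which is
(\ref{eq:nu}).
\end{proof}

A uniformly distributed translate of $R$ is a stationary set. So Proposition
\ref{prop:nu} shows that $\nu(R,S)$ depends neither on the choice of $q$ nor on
translations of $R$. With (\ref{eq:trace}) and (\ref{eq:lipS}), it also gives
\begin{equation}
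\nu(R,S)\le(1-\dens R)\,|S|,\qquad|\nu(R,S)-\nu(R,S')|\le|S\triangle S'| .
\label{eq:nubounds}
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{thm:formula}.}\
First we show that, for each periodic $R$,
\begin{equation}
d(\Lambda,S)\ge\nu(R,S)-\dens(\Lambda\setminus R)\quad\mbox{a.s.}
\label{eq:lower}
\end{equation}
Let $q$ be a period of $R$. Consider $\Omega\times(\Z/q\Z)$, with the product
of $P$ and the uniform measure, and the transformation
$(\omega,j)\mapsto(T\omega,j+1)$. On this space, $\Lambda_\omega$ and
$F:=R-j$ are stationary sets. The event
\[
\Omega_1:=\{\dens(\Lambda\setminus F)<\nu(R,S)-d(\Lambda,S)\}
\]
is invariant. Suppose that it has positive probability, and condition on it.
The conditional measure is invariant. Its first marginal is $T$-invariant and
absolutely continuous with respect to $P$, so it equals $P$ by ergodicity.
Thus conditioning does not change $d(\Lambda,S)$, and $d(F,S)=\nu(R,S)$ by
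Proposition \ref{prop:nu}. By the ergodic theorem, the conditional value of
$\rho(\Lambda\setminus F)$ is the conditional mean of
$\dens(\Lambda\setminus F)$, which is less than $\nu(R,S)-d(\Lambda,S)$. This
contradicts (\ref{eq:lipL}). So $\Omega_1$ is null, and its section at $j=0$
gives (\ref{eq:lower}). As there are countably many periodic sets,
(\ref{eq:lower}) holds a.s.\ for all of them at once.

Next, let $S$ be a finite union of arcs, and let $F$ be the cyclic flat of
Proposition \ref{prop:flat}. By Theorem \ref{thm:periodic}, $F_\omega$ is
a.s.\ a translate of a fixed periodic set. By Proposition \ref{prop:nu} and
the ergodic theorem,
\[
\nu(F_\omega,S)=d(F,S),\qquad
\dens(\Lambda_\omega\setminus F_\omega)=\rho(\Lambda\setminus F)\quad\mbox{a.s.}
\]
So (\ref{eq:flat}) says that equality holds in (\ref{eq:lower}) for
$R=F_\omega$. This proves the theorem for such $S$.

Finally, let $S$ be measurable. Choose finite unions of arcs $S_i$ with
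$|S\triangle S_i|\to0$. Almost surely, (\ref{eq:formula}) holds for every
$S_i$. By (\ref{eq:lipS}) and (\ref{eq:nubounds}), each side changes by at
most $|S\triangle S_i|$ when $S_i$ is replaced by $S$. Letting $i\to\infty$,
we get (\ref{eq:formula}). \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:equiv}.}\
Assume (1). Then $\dens(\Lambda\setminus R)=p(1-\dens R)$ a.s.\ for every
periodic $R$. By (\ref{eq:nubounds}),
\begin{equation}
\nu(R,S)-\dens(\Lambda\setminus R)\le(|S|-p)(1-\dens R),
\label{eq:ED}
\end{equation}
with equality for $R=\emptyset$ and $R=\Z$. Hence (2) follows from Theorem
\ref{thm:formula}. The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4)
are clear.

Suppose that (1) fails. The densities of $\Lambda$ in the $q$ residue classes
modulo $q$ add up to $p$. So there are $q$, $a$ and $s\in(0,p)$ such that
$\dens(\Lambda\cap(a+q\Z))<s/q$ with positive probability. Put
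\[
S:=\bigcup_{j=0}^{q-1}\Bigl[\frac jq,\frac{j+s}q\Bigr],\qquad
R:=\Z\setminus(a+q\Z).
\]
For $0\le\theta\le s/q$, the matrix $A_R(\theta)$ has $q-1$ rows and $q$
columns, so $\nu(R,S)\ge s/q$. By (\ref{eq:lower}), $d(\Lambda,S)>0$, although
$|S|=s<p$. Thus (4) fails. \qed

%%%%%%%%%%%%%%%%%%%%      Section 6.    %%%%%%%%%%%%%%%%%%
\section{Interpolation of stationary processes}\label{sec:6}

Let $\{X_n:n\in\Z\}$ be a zero-mean, weakly stationary process with spectral
density $\Delta\in L^1(\T)$, so that
\[
E[X_n\overline{X_m}]=\int_\T e((n-m)\theta)\Delta(\theta)\,d\theta .
\]
The process is observed at the times in a stationary set $\Lambda$, chosen
independently of it. For each realization of $\Lambda$, let $H_\Lambda$ be the
closed linear span of $\{X_n:n\in\Lambda\}$. A value $X_k$ can be linearly
interpolated without error if and only if $X_k\in H_\Lambda$. Under (ED), the
answer depends on $\Delta$ only through the measure of the set where it is
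positive.

\begin{thm}\label{thm:interp}
Let $\Lambda$ be an ergodic stationary set with $\rho(\Lambda)=p$ that
satisfies {\rm (ED)}, and put $S:=\{\Delta>0\}$.
\begin{enumerate}
\item If $|S|\le p$, then a.s.\ $X_k\in H_\Lambda$ for every $k\in\Z$.
\item If $|S|>p$, then a.s.\ $X_k\notin H_\Lambda$ for every
$k\in\Z\setminus\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
We identify $X_n$ with $e_n\in L^2(\Delta\,d\theta)$.

\noindent(1)\ We must show that the subspace
\[
M:=\Bigl\{f\in PW_S:\int_\T\hat f\,\Delta^{1/2}e_n\,d\theta=0
\mbox{ for all }n\in\Lambda\Bigr\}
\]
is a.s.\ trivial. It is a stationary subspace; the measurability of $\Pi_M$
follows from the Gram--Schmidt procedure. Let $K>0$. If
$f\in M\cap PW_{\{\Delta\le K\}}$, then $\hat f\Delta^{1/2}$ belongs to
$L^2(S)$ and is the Fourier transform of an element of $N(\Lambda,S)$. By
Theorem \ref{thm:equiv}, the latter space is a.s.\ trivial, and hence so is
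$M\cap PW_{\{\Delta\le K\}}$. Proposition \ref{prop:dim}(2) now gives
$\Dim M\le|\{\Delta>K\}|$. Letting $K\to\infty$, we get $\Dim M=0$.

\noindent(2)\ Choose $K$ so large that $S':=\{\Delta\ge1/K\}$ has measure
greater than $p$, and put $t:=|S'|-p\in(0,1]$. Let
\[
\Lambda':=Z(N(\Lambda,S')),\qquad Y:=\Lambda'\setminus\Lambda .
\]
Then $N(\Lambda',S')=N(\Lambda,S')$, so $d(\Lambda',S')=t$ by Theorem
\ref{thm:equiv}. On the other hand, (\ref{eq:ED}) shows that, a.s., for every
periodic $R$,
\[
\nu(R,S')-\dens(\Lambda'\setminus R)
\le t(1-\dens R)-\dens(Y\setminus R)\le t(1-\rho(Y)).
\]
By Theorem \ref{thm:formula} applied to $\Lambda'$, it follows that
$\rho(Y)=0$.

Hence, a.s., for each $k\notin\Lambda$ there is $f\in N(\Lambda,S')$ with
$f(k)\ne0$. Put $g:=\hat f/\Delta$ on $S'$ and $g:=0$ elsewhere. Then
$g\in L^2(\Delta\,d\theta)$ and $\int g\,e_n\Delta\,d\theta=f(n)$ for all $n$.
So $g$ defines a bounded linear functional that vanishes on $H_\Lambda$ but
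not at $X_k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%      Section 7.    %%%%%%%%%%%%%%%%%%
\section{Random sets with a periodic bias}\label{sec:7}

In this section we fix $q\ge1$. We consider sets that may favour some residue
classes modulo $q$, but are equidistributed within each class:
\begin{equation*}
\dens\bigl(\Lambda\cap(a+qm\Z)\bigr)=\frac1m\dens\bigl(\Lambda\cap(a+q\Z)\bigr)
\quad\mbox{a.s.}\qquad(m\ge1,\ a\in\Z).
\tag{ED$_q$}
\end{equation*}

\begin{thm}\label{thm:bias}
If an ergodic stationary set $\Lambda$ satisfies {\rm (ED$_q$)}, then the
supremum in $(\ref{eq:formula})$ may be taken over the $2^q$ sets $R$ of
period $q$.
\end{thm}

\begin{proof}
Fix $m$ and a realization of $\Lambda$ for which (ED$_q$) holds. On the sets
of period $qm$, consider
\[
\Phi(R):=\nu(R,S)-\dens(\Lambda\setminus R).
\]
For each $\theta$, we have
\[
\ker A_{R\cup R'}=\ker A_R\cap\ker A_{R'},\qquad
\ker A_{R\cap R'}\supset\ker A_R+\ker A_{R'} .
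\]
Hence $\Phi(R\cup R')+\Phi(R\cap R')\ge\Phi(R)+\Phi(R')$. So the union of two
maximizers of $\Phi$ is a maximizer, and there is a largest one. By (ED$_q$)
and the translation invariance of $\nu$, we have $\Phi(R+q)=\Phi(R)$.
Therefore the largest maximizer has period $q$. Since every periodic set has
period $qm$ for some $m$, the theorem follows.
\end{proof}

\begin{exmp}
Keep each even integer with probability $p_0$ and each odd integer with
probability $p_1$, independently. After a random shift by $0$ or $1$, we get
an ergodic stationary set that satisfies (ED$_2$), and the shift does not
affect completeness. From (\ref{eq:nu}),
\[
\nu(2\Z,S)=\nu(2\Z+1,S)=\tfrac12\bigl|S\cap(S+\tfrac12)\bigr| .
\]
Hence the set is a.s.\ complete for a measurable $S$ if and only if
\[
|S|\le\frac{p_0+p_1}2\qquad\mbox{and}\qquad
\bigl|S\cap(S+\tfrac12)\bigr|\le\min(p_0,p_1).
\]
\end{exmp}

%%%%%%%%%%%%%%%%%        References       %%%%%%%%%%%%%%%%%%%%
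\end{document}
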